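# A Generalised Goursat Normal Form in Any Number of Independent Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the distributions that are locally equivalent to a partial prolongation of the contact distribution on $J^1(\mathbb R^n,\mathbb R^q)$, for all $n,q\ge1$ and arbitrary orders of the dependent variables. The conditions are the ranks of the derived flag and the pointwise algebraic type of certain structure tensors. No integrability hypothesis is needed, except for an explicit list of types where exactly one further condition is required. For $n\ge2$ the equivalence exists at every point. For $n=1$ we locate the points where it exists and give polynomial normal forms at all the others. We also determine exactly when Vassiliou's generic characterisation by derived type extends to $n$ variables: it does so for every type if $n\le2$, and only for a short list of types if $n\ge3$.

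*MSC*: 58A30, 58A20, 58A17

*Keywords*: Goursat normal form, partial prolongation, structure tensor, derived type, local equivalence

## 1. Introduction

A partial prolongation of the contact distribution on $J^1(\mathbb R^n,\mathbb R^q)$ is obtained by prolonging each dependent variable to an order of its own. When the orders agree, the recognition problem was solved by Bryant [2,3] in order one and by Yamaguchi [17] in general. A recent treatment, in which a polarisation is part of the data, is [7]. For equal orders and $n=1$ the singular points are also understood [6,8,9,10,13].

For unequal orders and $n=1$, Vassiliou [15, Theorem 4.1] proved that every *Goursat bundle* is locally a partial prolongation on some dense open set. His hypotheses prescribe the ranks of the derived and Cauchy bundles and require a sequence of further bundles to be integrable. He reduced the number of integrations in [16], and related criteria from control theory appear in [4,11]. We know of no characterisation for unequal orders when $n\ge2$.

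Our main result, Theorem 4.1, improves Vassiliou's theorem in three ways. It holds for every $n$. It describes the distribution near every point, and shows that under its hypotheses singular points occur only when $n=1$. Finally, it replaces the integrability hypotheses by pointwise linear algebra, apart from a single condition for certain exceptional types. That condition cannot be removed for any of those types (Proposition 4.4). The proof constructs the contact coordinates.

One may also ask whether Vassiliou's statement itself remains true when codimension one is replaced by codimension $n$. Theorem 5.1 answers this for every type. The answer is yes for $n=2$. It is no already for $J^2(\mathbb R^3,\mathbb R^4)$ and $J^5(\mathbb R^3,\mathbb R)$.

## 2. Preliminaries

*2.1. Structure tensors.* All objects are smooth. For a sub-bundle $\mathcal V\subset TM$ put $\mathcal V^{(0)}=\mathcal V$ and $\mathcal V^{(j+1)}=\mathcal V^{(j)}+[\mathcal V^{(j)},\mathcal V^{(j)}]$. We assume these have constant rank. The bracket induces surjective *structure tensors*
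$$\delta_j:\Lambda^2\mathcal V^{(j)}\to\mathcal V^{(j+1)}/\mathcal V^{(j)}.$$
We write $\operatorname{Char}\mathcal V^{(j)}=\{X:\delta_j(X,\cdot)=0\}$ and call this the *kernel* of $\delta_j$. It is integrable if it has constant rank. A subspace on which $\delta_j$ vanishes is *isotropic*.

The bundle $\mathcal V^{(j)}$ is isotropic for $\delta_{j+1}$. The Jacobi identity therefore takes the form
$$\sum_{\rm cyclic}\delta_{j+1}\big(X,\delta_j(Y,Z)\big)=0,\qquad X,Y,Z\in\mathcal V^{(j)}_p.\tag{2.1}$$

**Lemma 2.1.** *Suppose that $\operatorname{Char}\mathcal V^{(j+1)}$ and $\mathcal L=\mathcal V^{(j)}\cap\operatorname{Char}\mathcal V^{(j+1)}$ have constant rank. If $\mathcal L$ is isotropic for $\delta_j$, it is integrable.*

*Proof.* The bracket of two sections of $\mathcal L$ lies in each of the two bundles being intersected. ∎

For a submersion $\pi$ and a distribution $\mathcal D$ on its target, $\pi^{-1}\mathcal D=\{X:d\pi(X)\in\mathcal D\}$ is the *pull-back* of $\mathcal D$. Its structure tensors are those of $\mathcal D$, with $\ker d\pi$ added to their kernels.

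*2.2. Spaces of polynomials.* A *type* is a list $\tau=\langle\rho_1,\dots,\rho_k\rangle$ of non-negative integers with $\rho_k\ge1$. It describes $q=\sum\rho_j$ variables of orders $k_1,\dots,k_q$, of which $\rho_j$ have order $j$. We set $\rho_0=0$ and $\tau_j=\langle\rho_{j+1},\dots,\rho_k\rangle$.

Let $E=\mathbb R^n$. Let $S^d$ be the space of homogeneous polynomials of degree $d$ on $E$, with $S^d=0$ for $d<0$. Put
$$N_j=\bigoplus_{a=1}^qS^{k_a-j},\qquad \Delta_j=\dim N_j,\qquad m_j=n+\Delta_0+\dots+\Delta_j.$$
For each non-zero $e\in E$ the directional derivative $\partial_e:N_j\to N_{j+1}$ is onto. The common kernel of these maps is the space of *constants* in $N_j$, which has dimension $\rho_j$. If $n=1$, then $\Delta_j=\rho_j+\Delta_{j+1}$.

**Lemma 2.2.** *Let $n\ge2$.*

[i] *$N_j$ is spanned by elements $f$ such that $\partial_ef=0$ for some $e\neq0$, depending on $f$.*

[ii] *Let $j\ge1$, and let $\gamma:E\times N_j\to Q$ be bilinear with $\gamma(e,\partial_{e'}h)=\gamma(e',\partial_eh)$ for all $e,e'\in E$ and $h\in N_{j-1}$. Then $\gamma(e,f)=A(\partial_ef)$ for a linear map $A:N_{j+1}\to Q$.*

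*Proof.* For [i], take powers of linear forms in each summand.

For [ii], it suffices to treat $Q=\mathbb R$ and one summand $S^d$. Write $\gamma(e_i,f)=A_i(\partial)f$, with $A_i(y_1,\dots,y_n)$ homogeneous of degree $d$. The hypothesis says $y_lA_i=y_iA_l$. Since $n\ge2$, $y_i$ divides $A_i$, and the quotient is independent of $i$. ∎

*2.3. Standard tensors and resolvent bundles.*

**Definition 2.1.** $\mathcal V$ has *derived ranks* $(n,\tau)$ if $\operatorname{rank}\mathcal V^{(j)}=m_j$ for $0\le j\le k$ and $\dim M=m_k$. In that case, for $j<k$, we call $\delta_j$ *standard* at $p$ if some linear isomorphisms
$$\mathcal V^{(j)}_p\cong E\oplus N_0\oplus\dots\oplus N_j,\qquad \mathcal V^{(j+1)}_p/\mathcal V^{(j)}_p\cong N_{j+1}$$
put it in the form
$$\delta_j(e+f,e'+f')=\partial_ef'_j-\partial_{e'}f_j.\tag{2.2}$$
Here $f_j$ is the $N_j$-component of $f$. No compatibility is required between the isomorphisms for different $j$ or different $p$.

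The kernel of (2.2) has codimension $n+\Delta_j-\rho_j$. We call $N_0\oplus\dots\oplus N_j$ its *vertical space*. When $n=1$, $\delta_j$ is standard exactly when it has an isotropic hyperplane.

Suppose that $n=1$ or $j=k-1$. Then the components of (2.2) are $\sum_i\omega^i\wedge\eta^a_i$, $1\le a\le\Delta_{j+1}$, with the covectors $\omega^i,\eta^a_i$ independent. If $\Delta_{j+1}\ge2$, the vertical space is the sum of the kernels of any two independent linear combinations of these components. So if $\delta_j$ is standard everywhere, the vertical spaces form a canonical smooth sub-bundle $\mathcal R_j\subset\mathcal V^{(j)}$ of codimension $n$. Following [15], we call it the *resolvent bundle*.

## 3. Partial prolongations and Goursat bundles

Let $J(n,\tau)$ have coordinates $x^1,\dots,x^n$ and $z^a_I$, where $I$ is a multi-index with $|I|\le k_a$. Write $I+i$ for $I$ with its $i$th entry raised by one. The *partial prolongation* $\mathcal C(n,\tau)$ is the common kernel of the forms
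$$\theta^a_I=dz^a_I-\sum_iz^a_{I+i}\,dx^i,\qquad |I|<k_a.$$

Let $D_i=\partial_{x^i}+\sum_a\sum_{|I|<k_a}z^a_{I+i}\partial_{z^a_I}$. Identify $-D_i$ with $e_i\in E$, and identify $\partial_{z^a_I}$ with $x^I/I!$ in the $a$th summand of $N_{k_a-|I|}$. The only non-zero brackets in this frame are $[e,f]=\partial_ef$. Hence $\mathcal C(n,\tau)$ has derived ranks $(n,\tau)$ and all its structure tensors are standard. Its $j$th derived bundle is the pull-back of $\mathcal C(n,\tau_j)$. By convention, $J(n,\tau_k)=\mathbb R^n$ and $\mathcal C(n,\tau_k)=T\mathbb R^n$.

For $n=1$ we need a larger model, which adapts the towers of [8,9,13] to unequal orders. Start with $T_k=\mathbb R$ and $\mathcal D_k=T\mathbb R$. Let $T_j$ be the bundle of lines in $\mathcal D_{j+1}\times T\mathbb R^{\rho_{j+1}}$, over $T_{j+1}\times\mathbb R^{\rho_{j+1}}$. At a line $\lambda$, let $\mathcal D_j$ consist of the vectors that project into $\lambda$. A frame $Y_0,\dots,Y_d$ of $\mathcal D_{j+1}\times T\mathbb R^{\rho_{j+1}}$, where $d=\Delta_{j+1}$, gives affine charts in which
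$$\mathcal D_j=\Big\{Y_c+\sum_{i\ne c}w_iY_i,\ \ \partial_{w_i}\ (i\ne c)\Big\},\qquad 0\le c\le d.\tag{3.1}$$

Put $\mathcal T(\tau)=\mathcal D_0$. Iterating (3.1) covers $\mathcal T(\tau)$ by finitely many polynomial normal forms of Kumpera–Ruiz type (compare [6,10]). One of them is $\mathcal C(1,\tau)$. By (3.1), for $j<k$ we have $\operatorname{Char}\mathcal D_j=0$, and $\mathcal D_j^{(1)}$ is the pull-back of $\mathcal D_{j+1}$. The fields $\partial_{w_i}$ span an integrable hyperplane bundle in $\mathcal D_j$, which lies in $\operatorname{Char}\mathcal D_j^{(1)}$.

**Definition 3.1.** A sub-bundle $\mathcal V$ with derived ranks $(n,\tau)$ is a *Goursat bundle of type* $(n,\tau)$ if

[i] $\operatorname{Char}\mathcal V^{(j)}$ has codimension $n+\Delta_j-\rho_j$ in $\mathcal V^{(j)}$, for $0\le j\le k-1$;

[ii] $\mathcal V^{(j)}\cap\operatorname{Char}\mathcal V^{(j+1)}$ is integrable and has codimension $n$ in $\mathcal V^{(j)}$, for $0\le j\le k-2$;

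[iii] when $\rho_k\ge2$, $\mathcal V^{(k-1)}$ has an integrable sub-bundle of codimension $n$.

For $n=1$ these are the Goursat bundles of [15].

For the rest of this section $\mathcal V$ has derived ranks $(n,\tau)$. We say that $\mathcal V^{(j)}$ is *in normal form* near $p$ if it is the pull-back of $\mathcal C(n,\tau_j)$ under a submersion $\pi=(x^i,z^a_I)$ defined near $p$. For $j<k$ we then have $\ker d\pi=\operatorname{Char}\mathcal V^{(j)}$. For $j=0$, $\pi$ is a local equivalence.

The next lemma is a version, for unequal orders, of Yamaguchi's realization lemma [17].

**Lemma 3.1.** *Let $0\le j<k$. Suppose that $\mathcal V^{(j+1)}$ is in normal form near $p$ by means of $\pi$, and that $dx^1,\dots,dx^n$ are independent on $\mathcal V^{(j)}_p$. Then, near $p$:*

[i] *$\mathcal L_j:=\mathcal V^{(j)}\cap\ker dx$ equals $\mathcal V^{(j)}\cap\ker d\pi$. It has codimension $n$ in $\mathcal V^{(j)}$ and codimension $\rho_{j+1}$ in $\ker d\pi$.*

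[ii] *If $\mathcal L_j$ is integrable and the kernel of $\delta_j$ at $p$ has codimension at least $n+\Delta_j-\rho_j$, then $\mathcal V^{(j)}$ is in normal form, with the same functions $x^i$.*

*Proof.* Put $l_a=k_a-j$. The components of $\pi$ are the $x^i$ and the $z^a_I$ with $l_a\ge2$ and $|I|\le l_a-1$.

At points near $p$, $d\pi(\mathcal V^{(j)})$ is an isotropic subspace of $\mathcal C(n,\tau_{j+1})$ that projects onto $E$. A vertical element of it is killed by every $\partial_e$. Its components have positive degree, so it is zero. This proves the equality in [i]. The codimensions follow from $\operatorname{rank}\ker d\pi=m_j-n+\rho_{j+1}$.

For $l_a\ge2$ and $|I|=l_a-1$ we can now write $dz^a_I=\sum_iz^a_{I,i}\,dx^i$ on $\mathcal V^{(j)}$. Isotropy gives $z^a_{K+i,l}=z^a_{K+l,i}$ for $|K|=l_a-2$. Thus $z^a_{I,i}$ depends only on $I+i$, and we call it $z^a_{I+i}$.

For the $\rho_{j+1}$ indices $a$ with $l_a=1$, choose functions $z^a$ that complete $\pi$ to a full set of independent first integrals of $\mathcal L_j$. Define $z^a_i$ by $dz^a=\sum_i z^a_i\,dx^i$ on $\mathcal V^{(j)}$.

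These functions define a map $\Phi$ into $J(n,\tau_j)$. The forms $\Phi^*\theta^a_I$ are independent and vanish on $\mathcal V^{(j)}$. Their number is the codimension of $\mathcal V^{(j)}$, so their common kernel is $\mathcal V^{(j)}$.

Now consider the $n+\Delta_j-\rho_j$ forms $dx^i$ and $dz^a_I$ with $|I|=l_a\ge1$. Since $d\theta^a_K=\sum_i dx^i\wedge dz^a_{K+i}$, their common kernel in $\mathcal V^{(j)}_p$ lies in the kernel of $\delta_j$. By hypothesis they are therefore independent on $\mathcal V^{(j)}_p$. Hence $\Phi$ pulls a coframe back to independent forms, and is a submersion near $p$. ∎

**Definition 3.2.** Suppose $\delta_{k-1}$ is standard everywhere. Put $\mathcal K=\mathcal R_{k-1}$ if $\rho_k\ge2$, and $\mathcal K=\operatorname{Char}\mathcal V^{(k-1)}$ if $\rho_k=1$. A point $p$ is *regular* if $k=1$, or if $\mathcal V_p\cap\mathcal K_p$ has codimension $n$ in $\mathcal V_p$.

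Regularity is preserved by equivalences, and every point of $\mathcal C(n,\tau)$ is regular.

**Lemma 3.2.** *Suppose that condition* [i] *of Definition 3.1 holds for $j=k-1$, and that condition* [iii] *holds. Then $\mathcal V^{(k-1)}$ is in normal form near every point $p$. If $p$ is regular, the $dx^i$ can be taken independent on $\mathcal V_p$.*

*Proof.* Let $\rho_k\ge2$. Choose first integrals $x^1,\dots,x^n$ of the bundle in [iii] whose differentials are independent on $\mathcal V^{(k-1)}_p$, and apply Lemma 3.1 with $j=k-1$. The normal form shows that this bundle is $\mathcal R_{k-1}=\mathcal V^{(k-1)}\cap\ker dx$, which gives the last assertion.

Let $\rho_k=1$. The normal form is then Darboux's theorem [3]. If $k\ge2$ and $p$ is regular, $\mathcal V_p$ projects onto a Lagrangian subspace of the contact hyperplane. Contact transformations fixing a point act transitively on the Lagrangian subspaces there, so we may take this one transverse to $\ker dx$. For $k=1$ there is nothing more to prove. ∎

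## 4. Characterisation by structure tensors

Call $(n,\tau)$ *exceptional* if
$$\rho_k=2,\qquad\text{or}\qquad n=1,\ \ \rho_k=1,\ \ q\ge2.$$
For an exceptional type, let $\ell$ be the largest index with $\Delta_{\ell+1}\ge2$. Then $\rho_{\ell+1}>0$. In the first case $\ell=k-1$.

**Theorem 4.1.** [Goursat Normal Form in $n$ Variables]. *Let $\mathcal V\subset TM$ have derived ranks $(n,\tau)$. Suppose that*

[a] *$\delta_j$ is standard at every point for each $j$ with $\rho_{j+1}>0$, and also for $j=0$ if $n\ge2$;*

[b] *if $(n,\tau)$ is exceptional, $\mathcal R_\ell$ is an integrable sub-bundle of $\operatorname{Char}\mathcal V^{(\ell+1)}$.*

*Then the following hold.*

1. *If $n\ge2$, $\mathcal V$ is locally equivalent to $\mathcal C(n,\tau)$ at every point of $M$.*
2. *If $n=1$, every germ of $\mathcal V$ is equivalent to a germ of $\mathcal T(\tau)$. The points at which $\mathcal V$ is locally equivalent to $\mathcal C(1,\tau)$ are exactly the regular points, and they form a dense open set.*

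*Conversely, $\mathcal C(n,\tau)$ satisfies the hypotheses, and so does $\mathcal T(\tau)$ for $n=1$.*

*Proof.* The converse follows from the descriptions in Section 3. For the direct statements we start at the top of the derived flag.

We claim that $\mathcal R_{k-1}$ is integrable when $\rho_k\ge2$. For $\rho_k=2$ this is [b]. For $\rho_k\ge3$ it is due to Bryant [2,3], and we recall the argument.

Since $\mathcal R_{k-1}$ is isotropic, the bracket defines a tensor
$$t:\Lambda^2\mathcal R_{k-1}\to\mathcal V^{(k-1)}/\mathcal R_{k-1}\cong E.$$
Modulo the kernel of $\delta_{k-1}$, a fibre of $\mathcal R_{k-1}$ is $E^*\otimes\mathbb R^{\rho_k}$. If $X,Y,Z$ have classes $\xi\otimes u$, $\eta\otimes v$, $\zeta\otimes w$, the Jacobi identity gives
$$\zeta(t(X,Y))\,w+\xi(t(Y,Z))\,u+\eta(t(Z,X))\,v=0.$$
Choose $w$ outside the span of $u$ and $v$, and let $\zeta$ vary. Then $t(X,Y)=0$, which proves the claim.

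By Lemma 3.2, $\mathcal V^{(k-1)}$ is now in normal form near every point. This settles $k=1$, so assume $k\ge2$.

*The case $n\ge2$.* We first show that $\delta_0$ controls part of every later structure tensor. The proof uses a form of Tanaka's symbol algebra [14] that needs no regularity of the weak derived flag.

**Lemma 4.2.** *Fix $p$, and an identification $\mathcal V_p=E\oplus N_0$ in which $\delta_0$ has the form (2.2). There are isomorphisms $\mathcal V^{(j)}_p/\mathcal V^{(j-1)}_p\cong N_j$ for $1\le j\le k$, written $X\mapsto\bar X$, such that*
$$\delta_j(e,X)=\partial_e\bar X,\qquad e\in E,\quad X\in\mathcal V^{(j)}_p,\quad 1\le j\le k-1.\tag{4.1}$$

*Proof.* Let $\mathcal W_j$ be the module of germs at $p$ generated by iterated brackets of at most $j+1$ sections of $\mathcal V$, with $\mathcal W_{-1}=0$. Let $\mathfrak m$ be the ideal of function germs vanishing at $p$, and put
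$$\mathfrak g_j=\mathcal W_j/(\mathcal W_{j-1}+\mathfrak m\mathcal W_j).$$
The bracket on $\bigoplus\mathcal W_j/\mathcal W_{j-1}$ is bilinear over functions. Hence $\bigoplus\mathfrak g_j$ is a real Lie algebra, and $\mathfrak g_{j+1}=[\mathfrak g_0,\mathfrak g_j]$. We have $\mathfrak g_0=E\oplus N_0$ and $\mathfrak g_1=N_1$, and the bracket on $\mathfrak g_0$ is $\delta_0$.

Let $A_0:N_0\to\mathfrak g_0$ be the inclusion. We construct surjections $A_j:N_j\to\mathfrak g_j$ for $j\ge1$ such that
$$[e,A_{j-1}h]=A_j\partial_eh,\qquad [N_0,A_{j-1}N_{j-1}]=0.$$
For $j=1$, take $A_1$ to be the identity.

Suppose $A_j$ has been constructed. If $f\in N_0$ and $\partial_ef=0$ with $e\ne0$, then
$$[f,A_j\partial_eh]=[[f,e],A_{j-1}h]+[e,[f,A_{j-1}h]]=0.$$
As $\partial_e$ is onto, $[f,\mathfrak g_j]=0$. Lemma 2.2[i] gives $[N_0,\mathfrak g_j]=0$, so $\mathfrak g_{j+1}=[E,\mathfrak g_j]$. Since $[E,E]=0$, the map $\gamma(e,h)=[e,A_jh]$ satisfies the hypothesis of Lemma 2.2[ii]. This supplies $A_{j+1}$.

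Let $W_j\subset\mathcal V^{(j)}_p$ be the space of values of $\mathcal W_j$ at $p$. For $j\ge1$ we have surjections $N_j\to\mathfrak g_j\to W_j/W_{j-1}$. Because $\mathcal V^{(k)}=TM$, we have $W_j=T_pM$ for large $j$. But $\dim M=n+\sum_{j\ge0}\Delta_j$, so all these surjections are isomorphisms. Therefore $\dim W_j=m_j$ and $W_j=\mathcal V^{(j)}_p$, and (4.1) follows. ∎

**Lemma 4.3.** *Every point $p$ is regular. For $0\le j<k$, the kernel of $\delta_j$ at $p$ has codimension at least $n+\Delta_j-\rho_j$.*

*Proof.* For $j=0$ the bound follows from [a]. For $j\ge1$, (4.1) shows that the kernel meets $E$ trivially and lies in $\{X:\bar X\text{ is constant}\}$. This last space contains $E$ and has codimension $\Delta_j-\rho_j$, which gives the bound.

If $\rho_k=1$, the image of $\mathcal V_p$ in the $2n$-dimensional symplectic space $\mathcal V^{(k-1)}_p/\mathcal K_p$ is isotropic, and $E$ injects into it. So the image has dimension $n$, and $p$ is regular.

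If $\rho_k\ge2$, put $F=E\cap\mathcal K_p$ and $s=\dim F$. By (4.1) the map
$$\mathcal V^{(k-1)}_p\to\operatorname{Hom}(F,N_k),\qquad X\mapsto\delta_{k-1}(\cdot,X),$$
is onto, so it has rank $s\rho_k$. Both $E$ and $\mathcal K_p$ are isotropic and contain $F$. The map therefore vanishes on $E+\mathcal K_p$, which has codimension $s$. Thus $s\rho_k\le s$, so $s=0$ and $p$ is regular. ∎

By Lemmas 3.2 and 4.3 we may take the $dx^i$ independent on $\mathcal V_p$, hence on every $\mathcal V^{(j)}_p$. Suppose that $\mathcal V^{(j+1)}$ is in normal form near $p$ with these $x^i$, where $j\le k-2$. To apply Lemma 3.1 it remains to show that
$$\mathcal L_j=\mathcal V^{(j)}\cap\operatorname{Char}\mathcal V^{(j+1)}$$
is integrable.

If $\rho_{j+1}=0$, then $\mathcal L_j=\operatorname{Char}\mathcal V^{(j+1)}$ by Lemma 3.1[i], and we are done.

Otherwise $\delta_j$ is standard. At any point near $p$, write it in the form (2.2), with vertical space $B$. By Lemma 2.2[i], $B$ is spanned by vectors $X$ satisfying $\delta_j(X,e)=0$ for some non-zero $e$ in the summand $E$ of this decomposition. For such $X,e$ and any $Y\in B$, identity (2.1) reduces to
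$$\delta_{j+1}\big(X,\delta_j(e,Y)\big)=0.$$
The vectors $\delta_j(e,Y)$ fill $\mathcal V^{(j+1)}/\mathcal V^{(j)}$, so $X\in\operatorname{Char}\mathcal V^{(j+1)}$. Thus $B\subset\mathcal L_j$, with equality because both have codimension $n$. So $\mathcal L_j$ is isotropic, and it is integrable by Lemma 2.1.

Descending to $j=0$ proves statement 1.

*The case $n=1$.* We prove the following by descending induction.

$(\mathrm A_j)$ Near every point, $\mathcal V^{(j)}$ is the pull-back of $\mathcal D_j$ under a submersion.

$(\mathrm B_j)$ Near every point of a dense open set, $\mathcal V^{(j)}$ is in normal form.

Both hold for $j=k-1$. Assume them for $j+1$, where $j\le k-2$. By $(\mathrm A_{j+1})$, $\operatorname{Char}\mathcal V^{(j+1)}$ has constant rank $m_j-1+\rho_{j+1}$. Define a bundle of rank $m_j-1$ on all of $M$ by
$$\mathcal H_j=\operatorname{Char}\mathcal V^{(j+1)}\ \text{ if }\rho_{j+1}=0,\qquad \mathcal H_j=\mathcal R_j\ \text{ if }\rho_{j+1}>0.$$
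In the second case $\Delta_{j+1}\ge2$, so $\mathcal R_j$ is defined.

Let $U$ be the set of points near which $\mathcal V^{(j+1)}$ is in normal form with $dx\ne0$ on $\mathcal V^{(j)}$. If $dx$ vanished on $\mathcal V^{(j)}$ over an open set, it would vanish there on $\mathcal V^{(j+1)}$, which is false. Hence $U$ is open and dense.

We claim that $\mathcal L_j=\mathcal H_j$ on $U$. There are three cases.

- If $\rho_{j+1}=0$, this is Lemma 3.1[i].
- If $\rho_{j+1}>0$ and $\Delta_{j+2}=1$, the type is exceptional and $j=\ell$. Then [b] gives $\mathcal R_j\subset\mathcal L_j$, and the ranks agree.
- If $\rho_{j+1}>0$ and $\Delta_{j+2}\ge2$, let $u^1,u^2$ be the highest-order coordinates of two different variables in the normal form of $\mathcal V^{(j+1)}$. Write $du^a=w^a\,dx$ on $\mathcal V^{(j)}$. The forms $du^a-w^a\,dx$ vanish on $\mathcal V^{(j)}$ and are independent on $\mathcal V^{(j+1)}$. Since $\delta_j$ is onto, their differentials $dx\wedge dw^a$ are independent on $\mathcal V^{(j)}$. Hence so are $dx,dw^1,dw^2$. Both two-forms vanish on the hyperplane $\mathcal R_j$. A covector defining $\mathcal R_j$ therefore lies in $\operatorname{span}(dx,dw^1)\cap\operatorname{span}(dx,dw^2)$, so it is a multiple of $dx$.

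Thus $\mathcal L_j$ is integrable on $U$, either as a Cauchy bundle or by Lemma 2.1. As $\delta_j$ has an isotropic hyperplane there, it is standard. Lemma 3.1 now gives $(\mathrm B_j)$.

By continuity, $\mathcal H_j$ is integrable and lies in $\mathcal V^{(j)}\cap\operatorname{Char}\mathcal V^{(j+1)}$ on all of $M$. Near any point, adjoin $\rho_{j+1}$ first integrals of $\mathcal H_j$ to the submersion given by $(\mathrm A_{j+1})$. We obtain a submersion $\psi$ with
$$\ker d\psi=\mathcal H_j,\qquad \mathcal V^{(j+1)}=\psi^{-1}\big(\mathcal D_{j+1}\times T\mathbb R^{\rho_{j+1}}\big).$$

The image $d\psi(\mathcal V^{(j)})$ is a line at each point. So locally there are a section $Z$ of $\mathcal V^{(j)}$, an index $c$ and functions $w_i$ with $d\psi(Z)=Y_c+\sum_{i\ne c}w_iY_i$. For a section $X$ of $\mathcal H_j$,
$$d\psi[X,Z]=\sum_{i\ne c}X(w_i)Y_i.$$
These brackets span $\mathcal V^{(j+1)}/\mathcal V^{(j)}$, which has rank $\Delta_{j+1}$. Hence the $dw_i$ are independent on $\mathcal H_j$, and $(\psi,w)$ is a submersion. It pulls (3.1) back to $\mathcal V^{(j)}$, which proves $(\mathrm A_j)$.

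For $j=0$ these submersions are local diffeomorphisms. It remains to identify the points at which $\mathcal V$ is equivalent to $\mathcal C(1,\tau)$. They form a dense open set by $(\mathrm B_0)$, and they are regular. Conversely, let $p$ be regular, and use Lemma 3.2 to take $dx\neq0$ on $\mathcal V_p$. At each step of Lemma 3.1, $\mathcal L_j$ contains $\mathcal H_j$ and has the same rank. So $\mathcal L_j$ is integrable and $\delta_j$ is standard, and the descent reaches $j=0$. Theorem 4.1 is proved. ∎

**Remark 4.1.** Every Goursat bundle with $n=1$ satisfies [a] and [b]. For $j\le k-2$ the required isotropic hyperplanes are given by Definition 3.1[ii], and for $j=k-1$ we use Lemma 3.2. Thus Theorem 4.1 contains [15, Theorem 4.1] and identifies the largest possible dense open set in that theorem. It also covers germs that are not Goursat bundles. For instance, in $\mathcal T(\langle1,1\rangle)$ the rank of $\mathcal V\cap\operatorname{Char}\mathcal V^{(1)}$ jumps at the lines tangent to the factor $\mathbb R^{\rho_1}$.

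**Remark 4.2.** Lemma 3.1 constructs the equivalence. When $\rho_k\ge2$, one finds $n+\rho_k$ first integrals of $\mathcal R_{k-1}$ and then $\rho_{j+1}$ new first integrals of each $\mathcal L_j$, $j\le k-2$. All other coordinates come from these $n+q$ functions by differentiation and linear algebra. For $n=1$ this is the count in [16]. When $\rho_k=1$, the first step is to find Darboux coordinates.

The list of exceptional types is exact.

**Proposition 4.4.** *For every exceptional $(n,\tau)$ there is a distribution with derived ranks $(n,\tau)$ whose structure tensors are all standard everywhere, and which is nowhere locally equivalent to $\mathcal C(n,\tau)$.*

*Proof.* We first give examples of type $\tau_\ell$ for which [b] fails at every point.

For $\tau_\ell=\langle2\rangle$, put $\sigma=z^1_1\,dz^2_1-z^2_1\,dz^1_1$ and take the common kernel of
$$\theta^a=dz^a-\sum_iz^a_i\,dx^i-z^a_1\sigma,\qquad a=1,2.$$
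With $\omega=dx^1+3\sigma$ we have
$$d\theta^a=\omega\wedge dz^a_1+\sum_{i\ge2}dx^i\wedge dz^a_i,$$
so the structure tensor is standard. The resolvent bundle is annihilated by $\omega$, but $d\omega=6\,dz^1_1\wedge dz^2_1$ vanishes on none of its fibres.

For $n=1$ and $\tau_\ell=\langle\rho,0,\dots,0,1\rangle$ of length $h\ge2$, take the span of
$$D=\partial_x+\sum_{i=0}^{h-1}z_{i+1}\partial_{z_i},\qquad Z=\partial_{z_h}+\sum_{b=1}^{\rho}w^b\partial_{u^b},\qquad \partial_{w^1},\dots,\partial_{w^\rho}.$$
Its first derived bundle is the pull-back of the contact distribution on $J^{h-1}(\mathbb R,\mathbb R)$. The fields $D,\partial_{w^b}$ span an isotropic hyperplane bundle, which is therefore the resolvent bundle. But $D$ is nowhere a Cauchy vector of the first derived bundle, since $[\partial_{z_{h-1}},D]=\partial_{z_{h-2}}$.

In both examples a smooth frame puts $\delta_0$ in the form (2.2). It now suffices to pass from such an example $\mathcal D$ of type $\tau_1$ to one of type $\tau$, and to repeat this step.

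The bundle $\mathcal D\times T\mathbb R^{\rho_1}$, over a manifold $M'$ say, is trivialised by fields $X_v$, $v\in E\oplus N_1$, in which its structure tensor has the form (2.2). On $M'\times N_0$, with $g$ the coordinate in $N_0$, let $\mathcal V$ be spanned by
$$Z_e=X_{e+\partial_eg}\quad(e\in E)$$
and the fields $F_f$ of translation by $-f$, for $f\in N_0$.

Then $[Z_e,F_f]=X_{\partial_ef}$. Also $[Z_e,Z_{e'}]$ lies in the pull-back of $\mathcal D$, because $\partial_e\partial_{e'}g$ is symmetric. Hence $\mathcal V^{(1)}$ is that pull-back, and $\mathcal V^{(1)}/\mathcal V\cong N_1$.

By (2.1), $t(e,e')=\delta_0(Z_e,Z_{e'})$ is a closed polynomial two-form on $E$. The Poincaré lemma gives
$$t(e,e')=\partial_e\varphi(e')-\partial_{e'}\varphi(e),$$
with $\varphi:E\to N_0$ depending linearly on $t$. In the smooth frame $Z_e-F_{\varphi(e)},\,F_f$, the tensor $\delta_0$ has the form (2.2). The later tensors are standard, and [b] fails everywhere, because $\mathcal V^{(1)}$ is a pull-back of $\mathcal D$. ∎

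## 5. Characterisation by derived type

We now decide how far Vassiliou's theorem extends with its original hypotheses. Put
$$|\tau|=\sum_a(k_a-1)=\sum_j(j-1)\rho_j.$$

**Theorem 5.1.** *A Goursat bundle of type $(n,\tau)$ is locally equivalent to $\mathcal C(n,\tau)$ exactly at its regular points. These points are dense for every Goursat bundle of type $(n,\tau)$ if and only if one of the following holds:*

[i] $n\le2$;

[ii] $n=3$ *and* $|\tau|\le3$;

[iii] $n=4$ *and* $|\tau|\le2$;

[iv] $n\ge5$, $|\tau|\le2$ *and* $k\le2$.

*In every other case there is a Goursat bundle of type $(n,\tau)$ with no regular point.*

*Proof.* Regularity is necessary for equivalence. It is sufficient by Lemma 3.2 and repeated use of Lemma 3.1. In particular the theorem holds for $k=1$, so let $k\ge2$.

On $M'=J(n,\tau_1)\times\mathbb R^{\rho_1}$ consider $\mathcal D'=\mathcal C(n,\tau_1)\times T\mathbb R^{\rho_1}$. The frame of Section 3 identifies its fibres with $E\oplus N_1$. For $1\le s\le n-1$, let $\Sigma_s$ be the set of isotropic $n$-planes $P\subset E\oplus N_1$ with $\dim(P\cap N_1)=s$. For equal orders, the description of isotropic planes used below is classical; see [5] and also [1,12].

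**Lemma 5.2.** *If $\Sigma_s$ is not empty, it is a submanifold of the Grassmannian of dimension $\Delta_0+\varepsilon_\tau(s)$, where*
$$\varepsilon_\tau(s)=\sum_ac(k_a,s)-s^2,\qquad c(l,s)=\frac{(s-1)(l-1)}{l}\binom{s+l-2}{l-1}.$$
*Moreover, $\varepsilon_\tau(s)<0$ for all $1\le s\le n-1$ exactly in cases* [i]–[iv].

*Proof.* Let $F\subset E$ be the projection of $P$, of dimension $r=n-s$, and put $W=P\cap N_1$. Then $P$ is the sum of $W$ and the graph of a map $\varphi:F\to N_1$, which is determined modulo $\operatorname{Hom}(F,W)$.

Let $N_j^F\subset N_j$ be the subspace killed by all $\partial_e$ with $e\in F$, and put $b_j=\dim N_j^F$. Its elements are polynomials on $E/F$, so
$$b_0=\sum_a\binom{s+k_a-1}{k_a},\qquad b_1=\sum_a\binom{s+k_a-2}{k_a-1}.$$

The plane $P$ is isotropic exactly when $W\subset N_1^F$ and $\partial_e\varphi(e')=\partial_{e'}\varphi(e)$ for $e,e'\in F$. By the Poincaré lemma along $F$, the second condition means that $\varphi(e)=\partial_eg$ for some $g\in N_0$, unique modulo $N_0^F$.

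The successive choices of $F$, $W$ and the class of $\varphi$ exhibit $\Sigma_s$ as an iterated fibre bundle of dimension
$$rs+s(b_1-s)+(\Delta_0-b_0-rs)=\Delta_0+\varepsilon_\tau(s).$$

We have $\varepsilon_\tau(1)=-1$ and $\varepsilon_\tau(2)=|\tau|-4$. This settles $n\le3$.

For $l=2,3,4$ the values of $c(l,3)$ are $3,8,15$. Thus $\sum_a c(k_a,3)$ is at most $8$ if $|\tau|\le2$, and at least $9$ if $|\tau|=3$. This settles $n=4$.

For $n\ge5$, the value $c(3,4)=20$ excludes a variable of order three. In the remaining cases $\sum_a c(k_a,s)\le2c(2,s)=s(s-1)<s^2$. ∎

*Density in cases* [i]–[iv]. We show by descending induction that $\mathcal V^{(j)}$ is in normal form near each point of a dense open set. Lemma 3.2 starts the induction.

The step from $j+1$ to $j$ involves only the type $\tau_j$. We have $\varepsilon_{\tau_j}\le\varepsilon_\tau$, because $c(l,s)$ is non-negative and non-decreasing in $l$. During this step, let $N_0,N_1,\Delta_0,M',\mathcal D',\Sigma_s$ refer to $\tau_j$. In this notation, Definition 3.1[i] says that the kernel of $\delta_j$ has codimension $n+\Delta_0$.

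Work where $\mathcal V^{(j+1)}$ is in normal form and $dx$ has locally constant rank $n-s$ on $\mathcal V^{(j)}$. Such points are dense. We have $s<n$, since otherwise $dx$ would vanish on $\mathcal V^{(j+1)}$.

Put $\mathcal L=\mathcal V^{(j)}\cap\operatorname{Char}\mathcal V^{(j+1)}$. Adjoining first integrals of $\mathcal L$ to the normal form gives a submersion $\psi$ into $M'$, with $\ker d\psi=\mathcal L$ and $\mathcal V^{(j+1)}=\psi^{-1}\mathcal D'$. Then $P=d\psi(\mathcal V^{(j)})$ is a smooth map into the isotropic $n$-planes of $E\oplus N_1$.

Regard tangent vectors to the Grassmannian at $P$ as linear maps $P\to(E\oplus N_1)/P$. Differentiating the frame components of $d\psi(Y)$ along $X$ gives
$$\delta_j(X,Y)=dP(X)\big(d\psi(Y)\big),\qquad X\in\mathcal L,\quad Y\in\mathcal V^{(j)}.\tag{5.1}$$
So $\mathcal L\cap\ker dP$ lies in the kernel of $\delta_j$. As $\mathcal L$ has codimension $n$ in $\mathcal V^{(j)}$, it follows that $dP$ has rank at least $\Delta_0$.

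If $s\ge1$, then $P$ takes values in $\Sigma_s$, whose dimension is less than $\Delta_0$. This is a contradiction. Hence $s=0$, and Lemma 3.1 completes the step.

*Counterexamples in the other cases.* We return to the notation for $\tau$. Choose $s$ with $2\le s\le n-1$ and $\varepsilon_\tau(s)\ge0$. Take $P_0=F\oplus W\in\Sigma_s$, where $W\subset N_1^F$ contains no non-zero constant. This is possible because a variable of order at least two contributes at least $s$ non-constant dimensions to $N_1^F$.

We claim that $T=T_{P_0}\Sigma_s$ has two properties:

(α) the images of its elements span $(E\oplus N_1)/P_0$;

(β) its elements have no common non-zero kernel vector in $P_0$.

The set $\Sigma_s$ is preserved by $GL(E)$ and by the shears $e+f\mapsto e+f+\partial_eg$, $g\in N_0$. The images of the infinitesimal shears span $N_1/W$, because $F\ne0$. The images of $\mathfrak{gl}(E)$ supply $E/F$. This proves (α).

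Let $e+f\in P_0$ lie in the common kernel. The shears give $\partial_eN_0\subset W$. Since $\dim N_1\ge n>s$, this forces $e=0$. The action of $\mathfrak{gl}(E)$ then gives $\xi\,\partial_vf\in W$ for all $\xi\in E^*$ and $v\in E$. Choose $e'\in F$ and $\xi$ with $\xi(e')=1$. Then
$$0=\partial_{e'}(\xi\,\partial_vf)=\partial_vf.$$
So $f$ is constant, hence zero. This proves (β).

Some subspace of $T$ of dimension at most $\Delta_1$ has property (α), and some subspace of dimension at most $n$ has property (β). Both numbers are at most $\Delta_0$, and $\Delta_0\le\dim T$. Each property therefore holds on a non-empty Zariski open set of $\Delta_0$-planes in $T$, so some $\Delta_0$-plane has both.

Choose a $\Delta_0$-dimensional submanifold $Q\subset\Sigma_s$ tangent to this plane at $P_0$. Shrink it so that all its tangent spaces have properties (α) and (β), and no $P\in Q$ contains a non-zero constant. On $M=M'\times Q$ define
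$$\mathcal V_{(y,P)}=P\oplus T_PQ.$$

Since $P$ is isotropic, $\mathcal V^{(1)}\subset\mathcal D'\oplus TQ$. Formula (5.1) holds with $j=0$ and $\mathcal L=TQ$, so (α) makes this inclusion an equality.

If $v+\eta\in P\oplus T_PQ$ is in the kernel of $\delta_0$, pairing with $T_PQ$ and using (β) gives $v=0$. Pairing with $P$ then gives $\eta=0$. Hence $\operatorname{Char}\mathcal V=0$.

Next, $\operatorname{Char}\mathcal V^{(1)}$ is the sum of $TQ$ and the constants of $N_1$. Its intersection with $\mathcal V$ is $TQ$, which is integrable and has codimension $n$. The remaining conditions of Definition 3.1 hold because $\mathcal V^{(1)}$ is the pull-back of $\mathcal C(n,\tau_1)$ and $\dim M=m_k$. Thus $\mathcal V$ is a Goursat bundle of type $(n,\tau)$.

Finally, $\varepsilon_\tau(s)\ge0$ excludes the case $k=2$, $\rho_2=1$. In all other cases $\mathcal K$ contains $N_1\oplus TQ$. So $\mathcal V\cap\mathcal K$ has codimension at most $n-s$ in $\mathcal V$, and no point is regular. ∎

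*Example 5.1.* Take $n=3$, $\tau=\langle0,4\rangle$ and $s=2$. A plane in $\Sigma_2$ is specified by a line $F\subset\mathbb R^3$, a two-plane $W$ in the eight-dimensional space $N_1^F$, and an element of $\operatorname{Hom}(F,N_1/W)$. Thus
$$\dim\Sigma_2=2+12+10=24=\Delta_0.$$
The construction gives a distribution of rank $27$ on an open subset of the $43$-dimensional manifold $J^1(\mathbb R^3,\mathbb R^4)\times\Sigma_2$. It satisfies all the rank and integrability conditions of Definition 3.1 for $J^2(\mathbb R^3,\mathbb R^4)$, yet is nowhere equivalent to the contact distribution of that space. Its tensor $\delta_1$ is standard. Hence the condition on $\delta_0$ in Theorem 4.1 cannot in general be omitted.
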